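\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand\Z{{\mathbb Z}}
\newcommand\Q{{\mathbb Q}}
\newcommand\R{{\mathbb R}}
\newcommand\T{{\mathbb T}}
\newcommand\kk{\Bbbk}
\newcommand\LQ{\Lambda_{\Q}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Tors}{Tors}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\begin{document}

\title[Commuting homotopy equivalences]{Commuting Homotopy Equivalences and
Connected Sums with the Torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that $\Z^2$ acts by homotopy equivalences on a compact manifold $M$,
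and that the action on some quotient $\Z^n$ of $\pi_1(M)$ is faithful,
hyperbolic and totally irreducible. We prove that $\dim M\geq n$. If $M$ is
closed of dimension $n\geq 6$ and $\pi_1(M)=\Z^n$, we prove that such an action
exists if and only if $M$ is homeomorphic to the connected sum of $\T^n$ with a
simply connected manifold.

For actions by homeomorphisms of a compact ANR we show that all but finitely
many points are stable values of the equivariant map to $\T^n$. No smoothness
or invariant measure is assumed.
\end{abstract}

\maketitle

\section{{\bf Introduction}}

Let a group act on a compact manifold $M$, and let $\pi_1(M)\to\Z^n$ be an
equivariant surjection. For higher rank lattices, Fisher and Whyte \cite{FW}
gave conditions under which the surjection is induced by an equivariant map
$M\to\T^n$. They asked how closely $M$ must then resemble the torus. Their
examples are all tame away from finitely many fibers, but they could not
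exclude a space filling map, and they left even the inequality $\dim M\geq n$
as a conjecture. We show that the resemblance is forced by two commuting
elements of the group, and by their homotopy classes alone.

A {\em homotopy action} on a space is a homomorphism to its group of homotopy
classes of self-equivalences. An action of a finitely generated abelian group
$A$ on $\Lambda\cong\Z^n$ will be called {\em admissible} if
\begin{itemize}
\item every finite index subgroup of $A$ acts irreducibly on $\Lambda\otimes\Q$,
\item some element of $A$ is hyperbolic, that is, has no eigenvalue of modulus
one, and
\item the image of $A$ in $GL(\Lambda)$ is not virtually cyclic.
\end{itemize}
For free abelian fundamental groups our main theorem gives a classification.

\begin{corollary}\label{cor:sum}
Let $M$ be a closed connected topological manifold with $\pi_1(M)=\Z^n$ and
$\dim M\leq n$, where $n\geq6$. The following are equivalent.
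\begin{enumerate}
\item $M$ has a homotopy action of $\Z^2$ that is admissible on $\pi_1(M)$.
\item $M$ has an action of $\Z^2$ by homeomorphisms that is admissible on
$\pi_1(M)$.
\item $M$ is homeomorphic to $\T^n\# M'$ for a closed simply connected
$n$-manifold $M'$.
\end{enumerate}
\end{corollary}

The full statement is Theorem \ref{thm:main}. Its dimension bound holds for
every fundamental group: if a homotopy action on a compact manifold $M$ is
admissible on a quotient $\Z^n$ of $\pi_1(M)$, then $\dim M\geq n$. For finite
complexes the sharp bound is $n-1$. For actions by homeomorphisms the theorem
also excludes space filling in any dimension: with finitely many exceptions,
no point can be removed from the image of the map to $\T^n$ by a small
perturbation. Finite index subgroups of $SL_n(\Z)$ contain admissible
subgroups, so we obtain the following. Its first assertion contains the
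conjecture of \cite{FW}.

\begin{corollary}\label{cor:lattice}
Let $M$ be a compact connected manifold with $\pi_1(M)=\Z^n$, $n\geq3$. Suppose
that the standard action on $\pi_1(M)$ of a finite index subgroup of $SL_n(\Z)$
comes from a homotopy action on $M$. Then $\dim M\geq n$. If $M$ is closed and
$\dim M=n\geq 6$, then $M$ is homeomorphic to $\T^n\#M'$ with $M'$ simply
connected.
\end{corollary}

Two earlier results are closest to these. Farb and Shalen \cite{FS} showed that
an irreducible $3$-manifold on which a higher rank lattice acts by
homeomorphisms, with infinite image on homology, is a torus. They use the
geometry of $3$-manifolds, and Fisher's survey \cite{Fi} describes analogues in
higher dimensions as out of reach. Katok and Rodriguez Hertz \cite{KRH} showed
that an orientable manifold of odd dimension $n$ has $\T^n$ as a connected
summand if it carries a $C^{1+\theta}$ action of $\Z^{n-1}$ with an ergodic
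measure of positive entropy and Lyapunov exponents in general position. Neither
result assumes that the fundamental group is abelian, as our splitting does.
In exchange we need only rank two and no actual action.

The invariant measure in \cite{FW} was removed by Brown, Rodriguez Hertz and
Wang \cite{BRW}. For smooth lattice actions, dimension bounds follow from the
work of Brown, Fisher and Hurtado \cite{BFH}, and real analytic actions in
dimension $n$ are studied in \cite{RW}. Homotopy actions of higher rank
lattices on surfaces and graphs are finite by \cite{FM} and \cite{BW}.

The proof begins with the homology of the $\Z^n$ cover, a module over a ring of
Laurent polynomials. Up to a finite dimensional error, we show that it is a sum
of pieces located at rational points of $\R^n$ (Theorem \ref{thm:module}). This
is analogous to the theorem of Sch\"afke and Singer \cite{SS} on pairs of
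Mahler systems in one variable, although the method is different. We locate
homology classes by a contraction argument modelled on \cite{Fr,FW}, and we
split extensions by an algebraic form of the higher rank trick of Katok and
Spatzier \cite{KSp}. Symmetry was used to restrict the support of such modules
by Dimca and Papadima \cite{DP}. In dimension $n$ we carry the decomposition
from homology to homotopy, one Postnikov stage at a time, and then apply
codimension one splitting.

\section{{\bf Preliminaries}}

Throughout, $A$ acts admissibly on $\Lambda\cong\Z^n$. We put
$\LQ=\Lambda\otimes\Q$, $V=\Lambda\otimes\R$ and $\T^n=V/\Lambda$. We may
replace $A$ by a subgroup that maps isomorphically onto a finite index subgroup
of its image. So we assume that $A\cong\Z^k$ is a subgroup of $SL(\Lambda)$,
with $k\geq2$.

By irreducibility the rational span of $A$ is a number field of degree $n$, in
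which $A$ is a group of units. Hence $n\geq 3$ and $A$ acts freely on
$\LQ\setminus\{0\}$. For a suitable inner product there is an invariant
orthogonal splitting $V=\bigoplus_\chi V_\chi$ with
$|av|=e^{\chi(a)}|v|$ on $V_\chi$. The {\em exponents} $\chi$ are linear
functionals on $A\otimes\R$. None is zero, and they are not all proportional
because $k\geq 2$. Each projection $\pr_\chi:V\to V_\chi$ is injective on
$\LQ$, again by irreducibility.

The group $\Delta=\Lambda\rtimes A$ acts affinely on $\LQ$. The stabilizer
$\Delta_x$ of a point $x$ is isomorphic to a finite index subgroup of $A$. It
acts freely on the set of nonempty finite subsets of $\LQ$ other than $\{x\}$.

For a field $\kk$ let $R=\kk[\Lambda]$. We write $z^\lambda$ for its monomials,
$[f]_\lambda$ for the coefficient of $z^\lambda$ in $f$, and $\supp f$ for the
set of $\lambda$ with $[f]_\lambda\neq0$. A $\kk[\Delta]$-module is an
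$R$-module $W$ with an action of $A$ such that $a(fw)=(af)(aw)$. Its dual
$W^*=\Hom_R(W,R)$ is another, with $(a\varphi)(w)=a(\varphi(a^{-1}w))$.

Bergman's theorem \cite{Be} says that, when all finite index subgroups of $A$
are irreducible on $\LQ$, every nonzero $A$-invariant ideal of $R$ has finite
codimension. Applying it to annihilators, and using that $R$ is regular of
dimension $n$, we get:
\begin{equation}\label{eq:bergman}
\parbox{0.85\textwidth}{A $\kk[\Delta]$-module $L$ that is finitely generated
and torsion over $R$ is finite dimensional, and $\Ext^i_R(L,R)=0$ for $i<n$.}
\end{equation}

In the next definition and lemma, $\kk$ is a field or $\Z$.

\begin{defn}
A $\kk[\Delta]$-module $H$ is {\em graded} if $H=\bigoplus_I H_I$, where $I$
runs over the nonempty finite subsets of $\LQ$, $\delta H_I=H_{\delta I}$ for
all $\delta\in\Delta$, and each $H_x:=H_{\{x\}}$ is finitely generated over
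$\kk$. It is {\em local} if in addition $H_I=0$ whenever $|I|\geq2$.
\end{defn}

Over a field, a local module is free over $R$. Call a $\Delta_x$-module
{\em induced} if it is a direct sum of $\kk$-submodules indexed by a set on
which $\Delta_x$ acts freely, and permuted accordingly. An example is
$\bigoplus_{I\neq\{x\}}H_I$. The cohomology of $\Z^k$ with coefficients in an
induced module is concentrated in degree $k$. Since $k\geq2$,
\begin{equation}\label{eq:trick}
H^0(\Delta_x;B)=H^1(\Delta_x;B)=0\quad\text{for every induced module }B.
\end{equation}

\begin{lemma}\label{lem:graded}
\begin{enumerate}
\item In a graded module, $H_x$ consists of the elements whose $\Delta_x$-orbit
spans a finitely generated $\kk$-module. Hence an equivariant map $H\to H'$ of
graded modules sends $H_x$ into $H'_x$, and maps of local modules have local
kernel, image and cokernel.
\item Let $0\to H'\to H\to H''\to0$ be exact, with $H'$ graded and $H''$ local.
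Then $H$ is graded, with $H_I=H'_I$ for $|I|\geq2$.
\end{enumerate}
\end{lemma}

\begin{proof}
A finitely generated $\kk$-submodule involves only finitely many $I$, while
every $I\neq\{x\}$ has an infinite $\Delta_x$-orbit. This proves (1).

For (2), let $B=\bigoplus_{I\neq\{x\}}H'_I$. Since $H''_x$ is finitely
generated, the modules $\Ext^i_{\kk}(H''_x,B)$ are induced. So
$\Ext^1_{\kk[\Delta_x]}(H''_x,B)=0$ by \eqref{eq:trick}. The preimage of
$H''_x$ in $H$ is therefore a direct sum $H_x\oplus B$ of $\Delta_x$-modules,
where $H_x$ is an extension of $H''_x$ by $H'_x$. This $H_x$ has the
description in (1), so $\delta H_x=H_{\delta x}$. By the five lemma, $H$ is the
direct sum of the $H_x$ and of the $H'_I$ with $|I|\geq2$.
\end{proof}

Now let $A$ have a homotopy action on a connected space $X$ inducing the given
action on a quotient $\Lambda$ of $\pi_1(X)$. Let $\tilde X$ be the cover with
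deck group $\Lambda$. No lifting hypothesis is needed.

\begin{lemma}\label{lem:lift}
After passing to a finite index subgroup of $A$, there is a homotopy action of
$\Delta$ on $\tilde X$ in which $\Lambda$ acts by deck transformations and $A$
by lifts. If $A$ acts by homeomorphisms, then $\Delta$ can be taken to act by
homeomorphisms.
\end{lemma}

\begin{proof}
Consider the group of pairs $(a,[\tilde f])$, where $\tilde f$ lifts a
representative of $a$. In the second case use actual lifts in place of homotopy
classes. This group is an extension of $A$ by a quotient $\bar\Lambda$ of
$\Lambda$. Let $\tilde g$ lie over a hyperbolic $g$. Then $g-1$ has finite
kernel and cokernel on $\bar\Lambda$. The conjugates of $\tilde g$ lie in
$\bar\Lambda\tilde g$, which is a finite union of $\bar\Lambda$-conjugacy
classes. So the centralizer of $\tilde g$ maps onto a finite index subgroup of
$A$ with finite kernel. It therefore has a free abelian subgroup of finite
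index, and this provides the lifts.
\end{proof}

\section{{\bf Equivariant Modules}}

In this section $\kk$ is any field.

\begin{theorem}\label{thm:module}
Let $W$ be a $\kk[\Delta]$-module that is finitely generated over $R$. Then
$W^{**}$ is local, the map $W\to W^{**}$ has finite dimensional kernel and
cokernel, and $\Ext_R^i(W,R)=0$ for $0<i<n-1$.
\end{theorem}

Almost all of the work is in finding one local element.

\begin{proposition}\label{prop:one}
If moreover $W=W^{**}\neq0$, then $W$ has a nonzero local submodule.
\end{proposition}

\begin{proof}
We attach to each $w\in W$ a compact subset of each $V_\chi$, and look for an
element for which one of these sets is a point. Moving along the wall
$\ker\chi$ gives elements that are very thin in the direction $V_\chi$. A rank
estimate then shows that thin elements break into bounded pieces.

\smallskip
\noindent{\em Step 1: supports.}
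Fix generators $\varphi_1,\dots,\varphi_m$ of $W^*$. For $a\in A$ put
\[
S_a(w)=\bigcup_j\supp\,(a\varphi_j)(w)\subset\Lambda ,
\]
and write $S(w)$ when $a$ is the identity. These finite sets are nonempty if
$w\neq0$. Fix a finite symmetric generating set of $A$. There is a finite set
$\Phi\subset\Lambda$ such that, for every generator $c$, each $c\varphi_j$ is a
combination of the $\varphi_l$ with coefficients supported in $\Phi$. Hence
\begin{equation}\label{eq:step}
S_{ac}(w)\subset S_a(w)+a\Phi .
\end{equation}
So the Hausdorff distance $d_H$ between $\pr_\chi S_a(w)$ and
$\pr_\chi S_{ac}(w)$ is $O(e^{\chi(a)})$, uniformly in $w\neq0$. Given
$a,a'\in A$, choose a generator $c$ with $\chi(c)<0$ and travel from $a$ to
$ac^t$, then to $a'c^t$, then to $a'$. As $t\to\infty$ the middle leg
contributes nothing, and the other two give geometric series. Thus
\[
d_H(\pr_\chi S_a(w),\pr_\chi S_{a'}(w))\leq C(e^{\chi(a)}+e^{\chi(a')}),
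\]
with $C$ independent of $a,a',w$. Letting $\chi(a')\to-\infty$ produces a
nonempty compact set $\sigma_\chi(w)\subset V_\chi$ with
\begin{equation}\label{eq:sigma}
d_H(\sigma_\chi(w),\pr_\chi S_a(w))\leq Ce^{\chi(a)}\quad\text{for all }a\in A.
\end{equation}
Put $\sigma_\chi(0)=\emptyset$. Nonzero scalars do not change $\sigma_\chi$,
and
\begin{gather*}
\sigma_\chi(aw)=a\sigma_\chi(w),\qquad
\sigma_\chi(z^\lambda w)=\pr_\chi\lambda+\sigma_\chi(w),\\
\sigma_\chi(w+w')\subset\sigma_\chi(w)\cup\sigma_\chi(w').
\end{gather*}
From now on $\chi$ and $\chi'$ are two fixed exponents that are not
proportional.

\smallskip
\noindent{\em Step 2: leading terms.}
Choose a linear functional $\xi$ on $V_{\chi'}$ such that $\xi\circ\pr_{\chi'}$
is injective on $\Lambda$. Put $\nu(w)=\min\xi(\sigma_{\chi'}(w))$ and
$\nu(0)=\infty$. Then $\nu(w+w')\geq\min(\nu(w),\nu(w'))$, with equality when
the two values differ. For $w\neq0$ the numbers $\nu(z^\lambda w)$ are
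distinct. Choose a maximal family of nonzero elements $u_1,\dots,u_r$ such that
\[
\nu\Big(\sum f_iu_i\Big)=\min_i\nu(f_iu_i)\quad\text{for all }f_i\in R .
\]
Such families are linearly independent over $R$, so a maximal one exists. We
claim that for every $w\neq0$ there are $c_i\in\kk$ and $\mu_i\in\Lambda$ with
\begin{equation}\label{eq:lead}
\nu(w-w')>\nu(w),\qquad\text{where } w'=\sum_{i=1}^r c_iz^{\mu_i}u_i .
\end{equation}
Indeed, by maximality there are $f,f_i\in R$ such that
$\nu(fw+\sum f_iu_i)$ exceeds the minimum $\nu_0$ of $\nu(fw)$ and the
$\nu(f_iu_i)$. Expand $f$ and the $f_i$ in monomials, and discard all terms
with $\nu>\nu_0$. The inequality persists, and at most one monomial of each
polynomial remains. A monomial of $f$ does remain, by the defining property of
the $u_i$. Dividing by it gives \eqref{eq:lead}.

\smallskip
\noindent{\em Step 3: thin elements.}
Choose $d\in A\otimes\R$ with $\chi(d)=0$ and $\chi'(d)>0$. Let $V^+$ be the
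sum of the $V_\eta$ with $\eta(d)>0$. In this step $a$ ranges over an unbounded
set of elements of $A$ within a fixed distance of the ray $\R_{\geq0}d$. If
$\eta(d)\leq0$, then $e^{\eta(a)}$ is bounded, and so is $\pr_\eta S(au_i)$ by
\eqref{eq:sigma}. So all the sets $S(au_i)$ lie within a fixed distance $C_1$
of $V^+$.

Let $N\geq1$. By contracting any nonzero element, find $w\neq0$ with
$\diam\sigma_\chi(w)\leq1/N$, and take $w'$ as in \eqref{eq:lead}. Some point
of $\sigma_{\chi'}(w)$ is not in the compact set $\sigma_{\chi'}(w-w')$. Choose
$a$ far out along the ray. It expands $V_{\chi'}$ as much as we like, so by
\eqref{eq:sigma} there is $\lambda\in S(aw)$ with no point of $S(aw-aw')$
within distance $N$. Within this distance of $\lambda$, the set $S(aw)$ is
contained in $S(aw')$. The element $s_N=z^{-\lambda}aw$ thus has these
properties:
\begin{itemize}
\item $0\in S(s_N)$ and $\diam\sigma_\chi(s_N)=O(1/N)$;
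\item the part of $S(s_N)$ in the ball of radius $N$ about $0$ lies within
$C_1$ of a union of $r$ translates of $V^+$.
\end{itemize}
Pass to a subsequence along which $\sigma_\chi(s_N)$ converges to a point $y$,
and $S(s_N)$ eventually agrees with a fixed set $\Sigma\subset\Lambda$ on each
finite subset of $\Lambda$. Then $0\in\Sigma$. The image of $\Sigma$ in $V/V^+$
does not contain $r+1$ points at mutual distances greater than $2C_1$. So
$\Sigma$ lies within a bounded distance of $V^+$.

\smallskip
\noindent{\em Step 4: $\Sigma$ is finite.}
Choose a hyperbolic $b\in A$ with $\chi(b)<0$, in a direction so close to $-d$
that $b$ contracts $V^+$. Its unstable space $E$ then meets $V^+$ trivially.
Let $\Phi_b$ be a finite symmetric set containing $0$ that serves for
$b^{\pm1}$ as $\Phi$ did for the generators, and put
$\Psi_h=\Phi_b+b\Phi_b+\dots+b^h\Phi_b$. The families $(\varphi_j)$ and
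$(b^h\varphi_j)$ can be expressed in terms of each other with coefficients
supported in $\Psi_h$. All the $\Psi_h$ lie within a fixed distance $C_2$ of
$E$. Since $E\cap V^+=0$, the set
\[
K=\{\kappa\in\Sigma-\Sigma:\ \operatorname{dist}(\kappa,E)\leq2C_2\}
\]
is finite. We show that $|\Sigma|\leq m|K|$.

Let $\lambda_1,\dots,\lambda_q\in\Sigma$ be distinct. Their projections to
$V_\chi$ are distinct, say at least $\varepsilon$ apart. By \eqref{eq:sigma} we
can choose $h$, and then $s=s_N$ with $N$ large, so that
\[
\diam\pr_\chi S_{b^h}(s)<\varepsilon
\]
and $S(s)$ agrees with $\Sigma$ on each set $\lambda_l+\Psi_h+\Psi_h$. Since
$\lambda_i\in S(s)$, there are $\theta_i\in\Psi_h$ and
$\psi_i\in\{b^h\varphi_1,\dots,b^h\varphi_m\}$ with
$[\psi_i(s)]_{\lambda_i+\theta_i}\neq0$. Consider the $q\times q$ matrix
\[
G_{il}=[\psi_i(s)]_{\lambda_l+\theta_i}.
\]
Its diagonal entries are nonzero. The others vanish, because for $l\neq i$ the
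points $\lambda_i+\theta_i$ and $\lambda_l+\theta_i$ cannot both lie in
$S_{b^h}(s)$. So $G$ has rank $q$. On the other hand, write
$\psi_i=\sum_jf_{ij}\varphi_j$ with $\supp f_{ij}\subset\Psi_h$. Then
\[
G_{il}=\sum_{j=1}^m\sum_{\kappa}\,[f_{ij}]_{\theta_i-\kappa}\,
[\varphi_j(s)]_{\lambda_l+\kappa}.
\]
In a nonzero term, $\kappa\in\Psi_h+\Psi_h$ and $\lambda_l+\kappa\in\Sigma$,
so $\kappa\in K$. Thus $G$ factors through a space of dimension $m|K|$, and
$q\leq m|K|$.

\smallskip
\noindent{\em Step 5: conclusion.}
Since $W=W^{**}$, the map $w\mapsto(\varphi_j(w))_j$ identifies $W$ with the
set of solutions in $R^m$ of finitely many $R$-linear equations. So if $S(w)$
is the union of two sets that are sufficiently far apart, the two corresponding
parts of $w$ belong to $W$. For large $N$ we can therefore write
$s_N=s_N'+s_N''$, where $S(s_N')=\Sigma$ and $S(s_N'')$ leaves every finite
set. Fix $a\in A$. By \eqref{eq:step}, the sets $S_a(s_N')$ and $S_a(s_N'')$
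are disjoint for large $N$, so $S_a(s_N')\subset S_a(s_N)$. By
\eqref{eq:sigma}, $\sigma_\chi(s_N')$ lies within $2Ce^{\chi(a)}$ of
$\sigma_\chi(s_N)$. As $a$ is arbitrary, $\sigma_\chi(s_N')$ converges to $y$.

It follows that for each $\varepsilon>0$ the vector space of those $w$ with
$S(w)\subset\Sigma$ and $\sigma_\chi(w)$ within $\varepsilon$ of $y$ is
nonzero. These spaces are nested and finite dimensional, so their intersection
is nonzero. In other words $W(y)\neq0$, where for $v\in V_\chi$ we put
\[
W(v)=\{w\in W:\sigma_\chi(w)\subset\{v\}\}.
\]
By Step 1 the sum of the $W(v)$ is direct, $aW(v)=W(av)$, and
$z^\lambda W(v)=W(v+\pr_\chi\lambda)$. So the sum is a free $R$-module, whose
rank is the sum of $\dim W(v)$ over $v\in V_\chi/\pr_\chi\Lambda$. This rank is
finite. Hence each $W(v)$ is finite dimensional, and $A$ permutes the finitely
many classes $v$ with $W(v)\neq0$. For such a $v$ we have
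$(g-1)v\in\pr_\chi\Lambda$ for some hyperbolic $g$, so $v\in\pr_\chi\LQ$. Thus
the sum is a local module.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:module}]
The kernel and cokernel of $W\to W^{**}$ are torsion, so \eqref{eq:bergman}
applies to them. The vanishing of $\Ext$ then follows from the long exact
sequences as soon as $W^{**}$ is free. It remains to show that $W$ is local
when $W=W^{**}$. We use induction on the rank.

Let $W'$ be a nonzero local submodule and $W''=W/W'$. If $L$ is the torsion
submodule of $W''$, then $\Ext^1_R(L,W')=0$ by \eqref{eq:bergman}. So $L$ lifts
to $W$ and must be zero. The theorem holds for $W''$ by induction. Since
$n\geq3$, this gives $\Ext_R^1(W'',W')=0$. So $W''$ is a direct summand of $W$
as an $R$-module. It therefore equals its double dual and is local. By Lemma
\ref{lem:graded}, $W$ is local.
\end{proof}

\section{{\bf Main Theorem and Proof}}

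A point is a {\em stable value} of a map $\psi:X\to\T^n$ if it is in the image
of every continuous map sufficiently close to $\psi$. Compact ANRs, and in
particular compact topological manifolds, have the homotopy type of finite
complexes \cite{We}.

\begin{theorem}\label{thm:main}
Let $X$ have the homotopy type of a connected finite CW complex, and let $A$
have a homotopy action on $X$. Suppose that $\rho:\pi_1(X)\to\Lambda\cong\Z^n$
is an equivariant surjection and that $A$ acts faithfully and admissibly on
$\Lambda$.
\begin{enumerate}
\item $X$ is not homotopy equivalent to a complex of dimension less than $n-1$.
If $X$ is a compact manifold, with or without boundary, then $\dim X\geq n$.
\item Suppose that $X$ is a compact ANR and that $A$ acts by homeomorphisms.
Then $\rho$ is induced by a map $\psi:X\to\T^n$ that is equivariant for a
finite index subgroup of $A$, and all but finitely many points of $\T^n$ are
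stable values of $\psi$. In particular $\dim X\geq n$.
\item If $X$ is a closed manifold of dimension $n\geq6$ and $\rho$ is an
isomorphism, then $X$ is homeomorphic to $\T^n\#M'$ with $M'$ simply connected.
\end{enumerate}
\end{theorem}

As noted in Section 2, faithfulness can always be arranged by passing to a
subgroup. By Lemma \ref{lem:lift} we may assume that $\Delta$ acts on the
modules $W_j=H_j(\tilde X;\kk)$, which are finitely generated over $R$. Here
$W_0=\kk$. We use the universal coefficient spectral sequence
\begin{equation}\label{eq:ss}
E_2^{i,j}=\Ext_R^i(W_j,R)\ \Longrightarrow\ H^{i+j}(X;R).
\end{equation}
By Theorem \ref{thm:module} it is concentrated in the columns $i=0,n-1,n$. Its
bottom row is zero except for $E_2^{n,0}=\kk$. The differentials into this term
come from $E_r^{n-r,r-1}$ with $r\geq2$, so the only one that can be nonzero is
\begin{equation}\label{eq:dn}
d_n:E_n^{0,n-1}\longrightarrow E_n^{n,0}=\kk,\qquad
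\text{where }E_n^{0,n-1}\subset W_{n-1}^* .
\end{equation}

\begin{proof}[Proof of (1)]
If $X$ is a complex or a compact manifold of dimension less than $n$, then
$H^n(X;R)=0$. So \eqref{eq:dn} is nonzero and $H_{n-1}(\tilde X;\kk)\neq0$. The
dimension is therefore $n-1$. A connected noncompact manifold has no homology
in its top dimension, so $X$ is not a manifold.
\end{proof}

\begin{proof}[Proof of (2)]
The map comes from Franks' construction \cite{Fr}. Let $F:\tilde X\to V$ be
continuous and $\Lambda$-equivariant, and let $F^u,F^s$ be its unstable and
stable components for a hyperbolic $g\in A$. The limit
\[
\tilde\psi=\lim_{t\to\infty}\big(g^{-t}F^ug^t+g^tF^sg^{-t}\big)
\]
is uniform, and it is the only continuous $\Lambda$-equivariant map commuting
with $g$. By uniqueness it commutes with $\Delta$. It descends to $\psi$.

Take $\kk=\Q$ and $W=W_{n-1}$. The set $P$ of $y\in\LQ$ with
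$(W^{**})_y\neq0$ is a finite union of cosets of $\Lambda$. Let $x\in V$, and
suppose that a map $\psi'$ within a small distance $\varepsilon$ of $\psi$
misses the point $\bar x=x+\Lambda$ of $\T^n$. We show that $x$ is within
$\sqrt n\,\varepsilon$ of $P$. This proves that all points outside $P/\Lambda$
are stable values.

The reduced homology of $V\setminus(x+\Lambda)$ is a copy of $R$ in degree
$n-1$, where $z^\lambda$ is a small sphere around $x+\lambda$. So the lift of
$\psi'$ near $\tilde\psi$ induces an element $\varphi\in W^*$. For the space
$\T^n\setminus\{\bar x\}$ the differential \eqref{eq:dn} is onto, since that
space has no cohomology in degree $n$. The map $\psi'$ induces an isomorphism
on $E_n^{n,0}$. By naturality, $\varphi\neq0$. We extend $\varphi$ to $W^{**}$.

Represent $w\in W$ by a cycle, and let $D$ be the convex hull of its image
under $\tilde\psi$. For $\delta\in\Delta$, the coefficient
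$[\varphi(\delta w)]_\lambda$ is the winding number about $x+\lambda$ of a
cycle in $\delta D+B_\varepsilon$, where $B_\varepsilon$ is the closed
$\varepsilon$-ball. Hence
\begin{equation}\label{eq:wind}
x+\supp\varphi(\delta w)\subset\delta D+B_\varepsilon
\quad\text{for all }\delta\in\Delta .
\end{equation}
For each $w\in W^{**}$ there is also a compact convex $D$ satisfying
\eqref{eq:wind}. Indeed $fw$ comes from $W$ for some nonzero $f\in R$, and the
Newton polytope of a product is the sum of those of the factors.

Choose $y\in P$, $w\in(W^{**})_y$ and $\lambda\in\supp\varphi(w)$. The space
$(W^{**})_y$ is finite dimensional and $\Delta_y$-invariant. Applying
\eqref{eq:wind} to a basis gives a compact $D$ with
$x+\lambda\in\delta D+B_\varepsilon$ for all $\delta\in\Delta_y$. For each
$\chi$ we can make $\pr_\chi(\delta D)$ converge to $\pr_\chi y$. So
$|\pr_\chi(x+\lambda-y)|\leq\varepsilon$ for all $\chi$, as required.

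Finally, suppose $\dim X<n$. For any closed ball $B\subset\T^n$, the map
$\psi^{-1}(\partial B)\to\partial B$ then extends over $\psi^{-1}(B)$
\cite[Theorem VI.4]{HuW}. So $\psi$ would have no stable values.
\end{proof}

Part (3) needs two lemmas.

\begin{lemma}\label{lem:integral}
Under the hypotheses of (3), $H_j(\tilde X;\Z)$ is a local $\Z[\Delta]$-module
for all $j\geq1$, and it vanishes for $j\geq n-1$.
\end{lemma}

\begin{proof}
First work over a field. We have $W_1=0$, and $W_j=0$ for $j\geq n$. By
\eqref{eq:ss}, $H^1(X;R)=0$. Poincar\'e duality on $\tilde X$ gives
$W_{n-1}\cong H^1_c(\tilde X;\kk)=H^1(X;R)=0$. The only differential of
\eqref{eq:ss} now left goes from $E^{0,n-2}$ to $E^{n-1,0}=0$, so the spectral
sequence degenerates. Since $X$ has no cohomology above degree $n$, both
$\Ext^{n-1}_R(W_j,R)$ and $\Ext^n_R(W_j,R)$ vanish for $j\geq2$. So these $W_j$
are projective, and they are local by Theorem \ref{thm:module}.

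By the Bockstein sequences and Lemma \ref{lem:graded}, the reduced homology
of $\tilde X$ with coefficients in any $\Z/m$ is local. Put
$H_j=H_j(\tilde X;\Z)$. It is finitely generated over the Noetherian ring
$\Z[\Lambda]$, so some integer $m>0$ kills the $\Z$-torsion of every $H_j$. For
any such $m$ and any $j\geq 1$, the map
$H_j(\tilde X;\Z/m^2)\to H_j(\tilde X;\Z/m)$ has image $H_j/m$ and cokernel
$\Tors H_{j-1}$. So these modules are local. It follows that
$\bar H=H_j/\Tors H_j$ has $\bar H/p$ local for every prime $p$. By Lemma
\ref{lem:graded} it suffices to show that $\bar H$ is local.

Let $\bar H_x=\bar H\cap(\bar H\otimes\Q)_x$ and $L=\bigoplus_x\bar H_x$. Each
$\bar H_x$ is finitely generated, because $\bar H$ has bounded denominators
with respect to a homogeneous $\Q[\Lambda]$-basis of $\bar H\otimes\Q$. The
group $\bar H_x/p$ injects into $\bar H/p$, with image in $(\bar H/p)_x$. So
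$L/p\to\bar H/p$ is injective for every $p$, and $\bar H/L$ is torsion free. It
is also torsion, so $\bar H=L$.

For $j\geq n-1$ we have $H_j/p=0$ for all $p$. Each $(H_j)_x$ is finitely
generated, so $H_j=0$.
\end{proof}

Write $P_j$ for the $j$th Postnikov section, and call a space a {\em $j$-type}
if its homotopy groups vanish above degree $j$. By obstruction theory, a map to
a $j$-type is determined up to homotopy by its restriction along a
$j$-connected map.

Let $Y=\bigvee_{x\in\LQ}Y_x$ be a wedge of simply connected spaces. For
$J\subset\LQ$, let $e_J:Y\to Y$ collapse the summands outside $J$. Then
$e_Je_{J'}=e_{J\cap J'}$. Let $G$ be a homotopy group or a reduced homology
group of $Y$ or of $P_jY$. Each element of $G$ is fixed by $e_J$ for some
finite $J$. By inclusion and exclusion, $G=\bigoplus_IG_I$ over the nonempty
finite sets $I$, where $e_J$ is the projection to the summands with
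$I\subset J$.

\begin{lemma}\label{lem:wedge}
Let $\Delta$ have a homotopy action on a simply connected CW complex $Z$ whose
reduced integral homology groups are local. For each $j\geq1$ there are simply
connected $j$-types $Y_x$, $x\in\LQ$, with finitely generated homotopy groups,
and maps $i_x:Y_x\to P_jZ$, such that
\begin{enumerate}
\item[(a)] $P_j(\bigvee_xY_x)\to P_jZ$ is a homotopy equivalence;
\item[(b)] $\delta\circ i_x$ factors through $i_{\delta x}$ up to homotopy, for
all $\delta\in\Delta$ and all $x$.
\end{enumerate}
Consequently, for $2\leq i\leq j$ the module $\pi_i(Z)$ is graded,
$\pi_i(Z)_x=\pi_i(Y_x)$, and $H_i(Z)_x=H_i(Y_x)$.
\end{lemma}

\begin{proof}
All spaces are simply connected, so base points can be ignored. Suppose that
(a) and (b) hold for $j$. By (a) each $i_x$ has a left inverse, so the maps
$Y_x\to Y_{\delta x}$ in (b) are unique. They define a homotopy action of
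$\Delta$ on the wedge that permutes the summands and makes (a) equivariant.
Hence the homotopy groups and reduced homology groups of $P_jZ$ are graded, and
the last assertion follows.

For $j=1$ take every $Y_x$ to be a point. We pass from $j$ to $j+1$ in three
steps.

\smallskip
\noindent{\em The next homotopy group.}
Put $\pi=\pi_{j+1}(Z)$. The relative Hurewicz theorem gives a natural exact
sequence
\begin{equation}\label{eq:wh}
H_{j+2}(Z)\to H_{j+2}(P_jZ)\xrightarrow{\ \partial\ }\pi\to H_{j+1}(Z)\to
H_{j+1}(P_jZ).
\end{equation}
By Lemma \ref{lem:graded}(1), the cokernel of the first map is graded and the
kernel of the last map is local. By Lemma \ref{lem:graded}(2), $\pi$ is graded,
and $\partial$ maps $H_{j+2}(P_jZ)_I$ isomorphically onto $\pi_I$ for
$|I|\geq2$.

\smallskip
\noindent{\em Lifts.}
Let $Z_x$ be the $(j+1)$-type obtained from $P_{j+1}Z$ by killing $\pi_x$. It
is a principal fibration over $P_jZ$ with fiber $K(Q_x,j+1)$, where
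$Q_x=\pi/\pi_x$. A self-map of $P_{j+1}Z$ that takes $\pi_x$ into $\pi_y$
induces a unique homotopy class $Z_x\to Z_y$. Let $\mathcal L_x$ be the set of
homotopy classes of maps $Y_x\to Z_x$ that lie over the class of $i_x$. Then
$\Delta$ acts on the disjoint union of the $\mathcal L_x$.

Since $Y_x$ has finite type, the $\Delta_x$-modules
\[
H^i(Y_x;Q_x)=\bigoplus_{I\neq\{x\}}H^i(Y_x;\pi_I)
\]
are induced. The obstruction to lifting $i_x$ is an invariant element of
$H^{j+2}(Y_x;Q_x)$. It vanishes by \eqref{eq:trick}, so $\mathcal L_x$ is
nonempty.

Choose any $\ell_x\in\mathcal L_x$ for each $x$. Let $Y'_x$ be the homotopy
pullback of $P_{j+1}Z\to Z_x$ along $\ell_x$, with its map
$i'_x:Y_x'\to P_{j+1}Z$. Then $Y_x'$ is a $(j+1)$-type with $P_jY'_x=Y_x$ and
$\pi_{j+1}(Y'_x)=\pi_x$. We claim that these maps satisfy (a). Put
$Y'=\bigvee Y_x'$, so that $P_jY'=P_jZ$. Only $\pi_{j+1}$ has to be checked.
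The summand of $\pi_{j+1}(Y')$ indexed by $\{x\}$ maps isomorphically to
$\pi_x$. The homology of $Y'$ has no summands with $|I|\geq2$. So for such $I$,
the sequence \eqref{eq:wh} for $Y'$ identifies $\pi_{j+1}(Y')_I$ with
$H_{j+2}(P_jZ)_I$. By naturality this summand maps isomorphically to $\pi_I$.
This proves the claim. It also shows that the $e_J$ act on $P_{j+1}Z$, and that
they induce on $\pi$ the projections given by its grading.

\smallskip
\noindent{\em Invariant lifts.}
The abelian group $H^{j+1}(Y_x;Q_x)$ acts transitively on $\mathcal L_x$, and
this action is natural for self-maps of $Z_x$. Let $O$ be the common stabilizer
of the points of $\mathcal L_x$. It is $\Delta_x$-invariant. Suppose $x\in J$.
Then $e_J$ induces a self-map of $Z_x$. We have $e_Ji'_x\simeq i'_x$, and
$Y'_x\to Y_x$ is $(j+1)$-connected, so $e_J\ell_x\simeq\ell_x$. Hence $e_J$
preserves $O$.

The $e_J$ with $x\in J$ decompose $H^{j+1}(Y_x;Q_x)$ into summands indexed by
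the nonempty sets $I\setminus\{x\}$, which $\Delta_x$ permutes freely. The
subgroup $O$ is the sum of its intersections with these summands. So
$\mathcal L_x$ is a torsor for the induced module $H^{j+1}(Y_x;Q_x)/O$, and by
\eqref{eq:trick} it contains a point fixed by $\Delta_x$.

We may therefore choose the $\ell_x$ again, this time as a $\Delta$-invariant
family. Property (a) holds as for any choice. Property (b) follows from the
mapping property of homotopy pullbacks.
\end{proof}

We use the following case of Cappell's splitting theorem \cite[Theorem 1]{C}.
It is also a case of \cite[Theorem 12.1]{Wa}, and it holds for topological
manifolds by \cite{KS}. Let $(X_1,S^{n-1})$ and $(X_2,S^{n-1})$ be finite
Poincar\'e pairs of dimension $n\geq6$, with $\pi_1(X_1)=\Z^n$ and
$\pi_1(X_2)=1$. Then a closed manifold homotopy equivalent to
$X_1\cup_{S^{n-1}}X_2$ is homeomorphic to $M_1\#M_2$, where $M_i$ is homotopy
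equivalent to $X_i\cup_{S^{n-1}}D^n$. There is no torsion condition, since the
Whitehead group of $\Z^n$ is zero.

\begin{proof}[Proof of (3)]
By Lemma \ref{lem:integral} we can apply Lemma \ref{lem:wedge} to $\tilde X$
with $j=n+1$. Each $Y_x$ has no homology in degrees $n-1,n,n+1$. A homology
decomposition gives a finite simply connected complex $K_x$ of dimension at
most $n-1$ and a map $K_x\to Y_x$ that is an isomorphism on homology through
degree $n+1$. It is then an isomorphism on homotopy through degree $n$. The
composite with $i_x$ lifts to $\tilde X$. Let $K$ be the wedge of the $K_x$
over representatives of the finitely many classes in $\LQ/\Lambda$ for which
$K_x$ is not contractible. We obtain a map $\iota:K\to X$ that induces an
isomorphism of reduced homology
\begin{equation}\label{eq:K}
\Z[\Lambda]\otimes\tilde H_*(K)\cong\tilde H_*(\tilde X).
\end{equation}

For $2\leq i\leq n$ the module $\pi_i(X)$ is graded, and $\Lambda$ permutes its
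summands freely. So $H^m(\T^n;\pi_i(X))$ is zero for $m\neq n$, and for $m=n$
it is the group of coinvariants $\pi_i(X)_\Lambda$. By obstruction theory there
is exactly one based homotopy class $\T^n\to P_{n-2}X$ inducing $\rho^{-1}$.
The obstruction to lifting it to $X$ is thus a canonical class
\[
o\in\pi_{n-1}(X)_\Lambda=\bigoplus_{I\bmod\Lambda}\pi_{n-1}(X)_I ,
\]
and it is fixed by $A$. If $|I|\geq2$, the class of $I$ modulo $\Lambda$ has an
infinite $A$-orbit, because differences of distinct points of $I$ do. So $o$
has components only for $|I|=1$. In other words, it is represented by
$\iota_*\beta$ for some $\beta\in\pi_{n-1}(K)$.

Let $T_0$ be the $(n-1)$-skeleton of the standard cell structure on $\T^n$, and
let $\alpha:S^{n-1}\to T_0$ attach the top cell. There is a lift $s:T_0\to X$,
and $s_*\alpha$ represents $o$. By altering $s$ on the $(n-1)$-cells we can
realize any representative, so we may assume $s_*\alpha=\iota_*\beta$. Then
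$s$ and $\iota$ extend to a map $X'\to X$, where $X'$ is the double mapping
cylinder of
\[
T_0\xleftarrow{\ \alpha\ }S^{n-1}\xrightarrow{\ \beta\ }K .
\]
This map is an isomorphism on $\pi_1$. The reduced homology of the universal
cover of $T_0$ is freely generated over $\Z[\Lambda]$ by $\alpha$. So the
universal cover of $X'$ has reduced homology $\Z[\Lambda]\otimes\tilde H_*(K)$.
By \eqref{eq:K}, the map $X'\to X$ is a homotopy equivalence.

The mapping cylinder of $\alpha$ is the torus with an open ball removed. Put
$K'=K\cup_\beta D^n$. Pinching the middle sphere gives a map
$X'\to\T^n\vee K'$. It is an isomorphism on homology below degree $n$, and it
has degree one on each summand. Poincar\'e duality for $X'$ therefore implies
Poincar\'e duality for the simply connected complex $K'$. So the mapping
cylinder of $\beta$ and its boundary sphere form a Poincar\'e pair. The
splitting theorem gives $X\cong M_1\#M'$ with $M_1\simeq\T^n$ and
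$M'\simeq K'$. Finally, a closed manifold homotopy equivalent to $\T^n$, with
$n\geq5$, is homeomorphic to $\T^n$ \cite{HsW,KS}.
\end{proof}

\section{{\bf Examples}}

Let $\Lambda$ be the ring of integers of a totally real field of degree
$n\geq3$. Its group of units has rank $n-1$, and the unit groups of the
finitely many proper subfields have smaller rank. So there is a unit none of
whose nonzero powers lies in a proper subfield. Together with any
multiplicatively independent unit it generates an admissible copy of $\Z^2$.
Every finite index subgroup of $SL_n(\Z)$ contains a finite index subgroup of
this group. Corollary \ref{cor:lattice} now follows from Theorem
\ref{thm:main}.

Next we show that every $M'$ occurs, using a standard variant of the blow-up of
Katok and Lewis \cite{KL}. Square the two units, so that each $a\in A=\Z^2$ is
diagonalizable with positive eigenvalues and has real powers $a^t$. Replace the
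origin of $\T^n$ by the sphere of rays in $V$. The result $\hat T$ is a torus
with an open ball removed, and $SL_n(\Z)$ acts on it. Attach a collar
$S^{n-1}\times[0,1]$ along $S^{n-1}\times\{1\}$, and let $a$ act on level $t$
as $a^t$ acts on rays. The action on the new boundary is trivial. We can
therefore attach any punctured closed $n$-manifold $M'$ with the trivial
action, and obtain an action on $\T^n\#M'$. This proves that (3) implies (2) in
Corollary \ref{cor:sum}. Clearly (2) implies (1), and (1) implies (3) by
Theorem \ref{thm:main}.

The manifold $\hat T$ also shows that the first two parts of Theorem
\ref{thm:main} are sharp. It is homotopy equivalent to a complex of dimension
$n-1$, which thus has an admissible homotopy action. By part (2), this homotopy
action is not realized by homeomorphisms on any compact ANR of dimension $n-1$.
The origin is not a stable value of $\hat T\to\T^n$, so the finite exceptional
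set cannot be omitted.

The rank and irreducibility hypotheses are both needed. Every element of
$GL_n(\Z)$ is induced by a homotopy equivalence of a wedge of $n$ circles, so
there is no dimension bound for cyclic groups. The double of $\hat T$ is a
closed $n$-manifold with an action of $SL_n(\Z)$, and its first homology is the
reducible module $\Z^n\oplus\Z^n$.

Part (1) can also be read as a statement about groups. If $G$ has a finite
classifying space of dimension $d$, and an abelian subgroup of $\Out(G)$ acts
admissibly on a quotient $\Z^n$ of $G$, then $n\leq d+1$.

Two natural extensions of part (3) are left open. The first concerns the
fundamental group.

\begin{question}
Let $M$ be a closed $n$-manifold with an action by homeomorphisms that is
admissible on a quotient $\Z^n$ of $\pi_1(M)$. Must $\T^n$ be a connected
summand of $M$?
\end{question}

In higher dimensions, Theorem \ref{thm:module} builds the homology of the cover
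from finite dimensional modules and from modules located over finitely many
points of the torus. This is also what one finds for the bundles with finitely
many singular fibers that Fisher and Whyte expected.

\begin{question}
Let $M$ be a closed manifold of any dimension with $\pi_1(M)=\Z^n$ and an
admissible homotopy action. After passing to a finite cover, is the map
$M\to\T^n$ homotopic to one that is a block bundle over the complement of a
finite set?
\end{question}

\end{document}
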